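\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{corollaryb}{Corollary B}
\newtheorem*{hypothesis}{Hypothesis}

\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Affine groups and block-transitive Steiner $3$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, with at most finitely many exceptions, a Steiner $3$-design with a block-transitive group of affine type consists of the points and planes of $AG(d,2)$, or else the group is one-dimensional. There are no exceptions if the group is soluble, or if the characteristic is neither $2$ nor a Fermat prime.
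\end{abstract}

A {\it Steiner $3$-design} $\D$ is a set of $v$ points together with a family of $k$-subsets, called {\it blocks}, such that any three points lie in exactly one block. It is {\it non-trivial} if $3<k<v$. A permutation group $G$ is of {\it affine type} if $G=V{:}H$, where $V=\F_p^d$ acts on itself by translations and $H\leq GL(V)$.

Huber \cite{huber3} classified the flag-transitive Steiner $3$-designs. The corresponding problem for block-transitive designs is open. Gan and Liu \cite{ganliu} have reduced it to two cases: the group is almost simple or of affine type. Work on the first case has begun with the alternating groups and the exceptional groups of Lie type \cite{lly1,lly2}. Block-transitive affine groups have been studied on Steiner $t$-designs with $t\geq4$ \cite{huberaffine}, where they are necessarily $2$-homogeneous (see also \cite{hubercp,whl} for $t=6$). For $t=3$ there is no such list of groups to start from and, as far as we know, the affine case has been dealt with only under flag-transitivity. We prove the following:

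\begin{theorema}
There is an absolute constant $v_0$ with the following property. Suppose that a group $G=V{:}H$ of affine type acts block-transitively on a non-trivial Steiner $3$-design $\D$ with $v=p^d$ points and block size $k$. Then one of the following holds:
\begin{enumerate}
\item $\D$ is the design of points and planes of $AG(d,2)$, and $G$ is $AGL(d,2)$, $2^4{:}A_7$, $AGL(1,8)$, $A\Gamma L(1,8)$ or $A\Gamma L(1,32)$;
\item $\D$ is the inversive plane of order $4$, with $(v,k)=(17,5)$, and $G=17{:}8$;
\item $H$ is a subgroup of odd order in $\Gamma L(1,v)$; furthermore $p\neq3$, $k$ is odd and $v-2$ divides $dk(k-1)(k-2)$;
\item $v<v_0$, the prime $p$ is $2$ or a Fermat prime greater than $3$, and $H$ is almost simple with absolutely irreducible socle.
\end{enumerate}
\end{theorema}

The first two possibilities occur. For the second, take the images of $\{0,\pm1,\pm5\}\subset\F_{17}$ under the maps $x\mapsto a^2x+c$ with $a\neq0$. We know of no example of the other two, but we have not excluded them. The third corresponds to the one-dimensional case which is left open in the classification of flag-transitive linear spaces \cite{bddkls}. The fourth involves finitely many groups; we have not computed $v_0$.

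\begin{corollaryb}
\begin{enumerate}
\item A soluble block-transitive group of a non-trivial Steiner $3$-design on $v$ points is a subgroup of $A\Gamma L(1,v)$.
\item For each $k\geq5$, only finitely many non-trivial Steiner $3$-designs with block size $k$ admit a block-transitive group of affine type. There are none if $k$ is even.
\end{enumerate}
\end{corollaryb}

The idea of the proof comes from Gill's study of $PSL(3,q)$ acting on linear spaces \cite{gill}. An involution which swaps two points of a linear space fixes the line joining them. Gill counts the resulting fixed lines \cite[Lemmas 12 and 16]{gill}, and he also makes repeated use of the action induced on a set of fixed points, via a lemma of Camina and Siemons \cite{camsiem}. In a Steiner $3$-design a swapped pair determines a fixed block for {\it each} fixed point, and these blocks partition the set of fixed points. In an affine group that set has prime power size, and Gill's count becomes a very restrictive divisibility condition (Proposition \ref{p:sylow}). Once this is known we bound the number of blocks using orbit lengths of linear groups, as Liebeck \cite{liebeck} did for flag-transitive linear spaces.

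Section \ref{s:known} lists known facts about designs and Section \ref{s:new} contains the new combinatorial arguments. Section \ref{s:background} gives the information that we need about linear groups. In Section \ref{s:proof} we deal with some preliminary situations and divide the rest of the proof into three cases, which occupy the last three sections. The classification of finite simple groups enters only through Theorem \ref{t:huber} and in Section \ref{s:simple}.

Throughout, $\D$, $G$, $H$, $V$, $v$, $k$, $p$ and $d$ are as in Theorem A, and $b$ is the number of blocks. We write $n^{(3)}=n(n-1)(n-2)$. For $X\leq H$, the subspace of vectors fixed by $X$ is $\Fix(X)$, and $X_B$ is the stabilizer in $X$ of a block $B$.

\section{Known Lemmas}\label{s:known}

Parts 1 and 2 of our first lemma follow by counting, and part 3 is Fisher's inequality for the design derived at a point. The lemma also holds when $k=3<v$.

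\begin{lemma}\label{l:arith}
\begin{enumerate}
\item $b=v^{(3)}/k^{(3)}$.
\item Any two points lie in exactly $(v-2)/(k-2)$ blocks.
\item $(k-1)(k-2)\leq v-2$. In particular $k<\sqrt v+\frac32$.
\end{enumerate}
\end{lemma}

\begin{theorem}\cite{manntuan}\label{t:manntuan}
If a non-trivial $3$-design has a block-transitive, point-imprimitive group, then $v\leq\binom k2+1$.
\end{theorem}

For $k\geq4$ this is incompatible with Lemma \ref{l:arith}. So a block-transitive group of a non-trivial Steiner $3$-design is point-primitive. In particular {\it $H$ is irreducible on $V$}.

\begin{theorem}\cite{huber3}\label{t:huber}
If $G$ is of affine type and is flag-transitive on $\D$, then the first possibility in Theorem A holds.
\end{theorem}

A Steiner $3$-design with $y^2+1$ points and block size $y+1$ is an {\it inversive plane of order $y$}. There is a unique inversive plane of order $4$ \cite[Chapter 6]{dembowski}.

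\begin{theorem}\cite{dembowski64}, \cite[Chapter 6]{dembowski}\label{t:dembowski}
An inversive plane of even order $y>2$ is the design of plane sections of an ovoid in $PG(3,y)$. In particular $y$ is a power of $2$. Its automorphism group is induced by the stabilizer of the ovoid in $P\Gamma L(4,y)$.
\end{theorem}

The next lemma is a form of a bound of Davies for linear spaces \cite{davies}. We include the short proof.

\begin{lemma}\label{l:support}
If $1\neq g\in H$ and $m=|V:\Fix(g)|$, then $k\leq2m+1$.
\end{lemma}
\begin{proof}
Let $z$ be a point moved by $g$, and consider the $n=(v-2)/(k-2)$ blocks through $0$ and $z$. Any one of these which contains two non-zero fixed points is fixed by $g$, and so contains $z^g$. Thus there is at most one such block. It follows that $v/m\leq n+k-2$. Since $k-2<n$ we obtain $v/m<2v/(k-2)$.
\end{proof}

\section{New Lemmas}\label{s:new}

\subsection{Translations}

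\begin{lemma}\label{l:ap}
Suppose that $p$ is odd. Then $A=k^{(3)}/(v-2)$ is an even integer and $A\leq k$. No non-trivial translation fixes a block, and $p\geq5$.
\end{lemma}
\begin{proof}
There are $v(v-1)$ ordered triples $(a,a+x,a+2x)$ with $x\neq0$, and they form a $G$-invariant set. So each block contains $v(v-1)/b=A$ of them. Reversing the triples shows that $A$ is even, and Lemma \ref{l:arith} gives $A\leq k$.

If $B+x=B$ with $x\neq0$, then $B$ contains the $2k$ triples $(a,a\pm x,a\pm2x)$ with $a\in B$, which is too many. Finally, if $p=3$, then the block through $0,x,2x$ would be fixed by translation by $x$.
\end{proof}

\begin{lemma}\label{l:boolean}
If $p=2$ and some non-trivial translation fixes a block, then the first possibility in Theorem A holds.
\end{lemma}
\begin{proof}
Suppose that $B+x=B$ with $x\neq0$. Take distinct $a,a'\in B$ with $a+a'\neq x$. Then $B$ contains the four points $a,a+x,a',a'+x$. This set is invariant under translation by $a+a'$, and hence so is $B$. Thus the translations fixing $B$ are transitive on $B$. So $G$ is flag-transitive and Theorem \ref{t:huber} applies.
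\end{proof}

It is therefore enough to prove Theorem A under the following hypothesis, which holds from now on.

\begin{hypothesis}
No non-trivial translation fixes a block of $\D$.
\end{hypothesis}

\subsection{Central blocks}

By the Hypothesis, $V$ has exactly
$$\rho=\frac bv=\frac{(v-1)(v-2)}{k^{(3)}}$$
orbits on blocks.

\begin{lemma}\label{l:rho}
\begin{enumerate}
\item $\rho\geq(v-1)/k>\sqrt v-\frac32$.
\item The integer $k$ is odd, and $p$ divides neither $k$ nor $\rho$.
\item If $p$ is odd then $\rho=(v-1)/A$. If $p=2$ then $k\equiv3\pmod4$ and $\rho$ divides $(2^d-1)(2^{d-1}-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from Lemma \ref{l:arith}. If $p$ is odd, then $p$ does not divide $\rho k^{(3)}=(v-1)(v-2)$, and $k-2$ divides the odd number $v-2$. If $p=2$, then $\rho k^{(3)}\equiv2\pmod4$. This forces $\rho$ to be odd and $k\equiv3\pmod4$.
\end{proof}

Call a block {\it central} if the sum of its points is $0$. Since $p$ does not divide $k$, every block can be written uniquely as $B+w$ with $B$ central and $w\in V$. There are $\rho$ central blocks and $H$ permutes them transitively. A subgroup of $H$ fixes $B+w$ if and only if it fixes both $B$ and $w$.

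\begin{lemma}\label{l:divide}
Let $\Sigma$ be a finite set on which $H$ acts. Then $\rho$ divides $|\Sigma|$ if there is an $H$-equivariant map from $\Sigma$ to one of the following sets:
\begin{enumerate}
\item the ordered pairs of distinct non-zero vectors;
\item the non-zero vectors, when $p$ is odd;
\item the $2$-dimensional subspaces, when $p=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to map each of these sets equivariantly to the set of central blocks. Send a pair $(x,y)$ to the central translate of the block through $0,x,y$. For $p$ odd, first send $x$ to $(x,2x)$. For $p=2$, the four $3$-subsets of a $2$-dimensional subspace are translates of one another, so they determine the same central block.
\end{proof}

Now let $X\leq H$ and suppose that $W=\Fix(X)$ has size $f\geq3$. Write $\B(X)$ for the set of central blocks which meet $W$ in at least three points. Any block $B+w$ which meets $W$ in at least three points is fixed by $X$, and so $w\in W$. Consequently
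\begin{equation}\label{e:induced}
\text{any three points of $W$ lie in $(B\cap W)+w$ for a unique $(B,w)\in\B(X)\times W$.}
\end{equation}

The next lemma is the analogue of \cite[Lemma 2]{camsiem}.

\begin{lemma}\label{l:frattini}
Let $K\unlhd H$, let $B$ be a central block and let $S$ be a Sylow subgroup of $K_B$. Suppose that $W=\Fix(S)$ has size $f\geq3$. Then $N_H(S)$ is transitive on the central blocks fixed by $S$. Each of these meets $W$ in the same number $k_0\geq3$ of points, and there are $(f-1)(f-2)/k_0^{(3)}$ of them.
\end{lemma}
\begin{proof}
Suppose that $S$ fixes $B^h$, where $h\in H$. Then $S^{h^{-1}}$ is a Sylow subgroup of $K_B$, so it equals $S^c$ for some $c\in K_B$. Now $ch\in N_H(S)$ and $B^{ch}=B^h$. This proves transitivity, and the rest follows from (\ref{e:induced}) by counting triples.
\end{proof}

\subsection{Symmetric blocks}

The two lemmas in this subsection do not refer to $\D$.

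\begin{lemma}\label{l:symmetric}
Let $W$ be an elementary abelian $p$-group of odd order $f\geq3$. Let $B_1,\dots,B_\nu$ be subsets of $W$, each of odd size at least $3$, with $B_i=-B_i$. Suppose that any three points of $W$ lie in $B_i+w$ for a unique pair $(i,w)$. Then the sets $B_i+w$ form an inversive plane of order $\nu$. Moreover $\nu\geq2$ is a power of $2$ and $f=p=\nu^2+1$.
\end{lemma}
\begin{proof}
Each $B_i$ contains $0$. Write $|B_i|=y_i+1$, so that $y_i$ is even, and arrange that $y_1\geq y_2\geq\dots\geq y_\nu$.

Let $x\neq0$. If $\{0,x,-x\}$ lies in $B_i+w$ then it also lies in $B_i-w$, so $w=0$. Conversely, if $x\in B_i$ then $\{0,x,-x\}\subseteq B_i$. Thus the sets $B_i\setminus\{0\}$ partition $W\setminus\{0\}$. Counting triples gives $\sum(y_i^3-y_i)=(f-1)(f-2)$. Hence
\begin{equation}\label{e:sums}
\sum y_i=f-1,\qquad\sum y_i^3=(f-1)^2.
\end{equation}
In particular $\nu\geq2$.

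Let $n(x)$ be the number of sets $B_i+w$ which contain $0$ and $x$. Then $\sum_{x\neq0}n(x)=\sum y_i(y_i+1)$. Suppose that $0\neq x\in B_i$ and $j\neq i$. As $z$ runs through $B_j\setminus\{0\}$, the sets through $0,x,z$ are pairwise distinct, because $x\notin B_j$. None of them is $B_i$. So $n(x)\geq y_j+1$. We take $j=2$ when $i=1$, and $j=1$ otherwise. Summing over $x$ gives $\sum y_i^2\geq y_1y_2+y_1\sum_{i\geq2}y_i$, that is,
\begin{equation}\label{e:fisher}
y_1(y_1-y_2)\geq\sum_{i\geq2}y_i(y_1-y_i).
\end{equation}

Suppose that $y_1>y_2$, so that $y_1\geq4$. Then (\ref{e:fisher}) gives $y_1\geq\sum_{i\geq2}y_i$. By (\ref{e:sums}), $y_1^3<(f-1)^2\leq4y_1^2$, which is a contradiction. So $y_1=y_2$, and (\ref{e:fisher}) shows that all of the $y_i$ are equal. Now (\ref{e:sums}) gives $y_i=\nu$ and $f=\nu^2+1$.

We have an inversive plane of even order, so $\nu$ is a power of $2$ by Theorem \ref{t:dembowski}. Write $f=p^a$. Then $a$ is odd, since $\nu^2+1$ is not a square. So $(p^a-1)/(p-1)$ is an odd divisor of $\nu^2$, and $a=1$.
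\end{proof}

\begin{lemma}\label{l:prime}
Let $M$ be a subgroup of even order in $\F_p^*$. Suppose that $\F_p{:}M$ is block-transitive on a Steiner $3$-design with point set $\F_p$ and block size $k_0$, where $3\leq k_0<p$. Then either $(p,k_0)=(5,3)$, or $(p,k_0)=(17,5)$ and $|M|=8$.
\end{lemma}
\begin{proof}
As $k_0-2$ divides $p-2$, the block size is odd. Each orbit of translations contains a unique block with sum $0$, and $M$ is transitive on these blocks. The block through $0,1,-1$ is fixed by $-1$, so it is one of them. Since $M$ is abelian, $-1$ fixes all of them. By Lemma \ref{l:symmetric} there are $y=2^e$ such blocks, $k_0=y+1$ and $p=y^2+1$. Hence $|M|\geq2y$.

If $y=2$ we are done. Otherwise Theorem \ref{t:dembowski} embeds $\F_p{:}M$ in $P\Gamma L(4,y)$. The order of $2$ modulo $p$ is $4e$. So a subgroup of order $p$ in $P\Gamma L(4,y)$ lifts to a subgroup of $GL(4,y)$ which spans a field of order $2^{4e}$, and its normalizer acts on it by automorphisms of this field. Thus $2^{e+1}\leq|M|\leq4e$, giving $e=2$ and $|M|=8$.
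\end{proof}

\subsection{Normal subgroups of even order}

We come to the main step in the proof.

\begin{proposition}\label{p:sylow}
Let $K$ be a normal subgroup of even order in $H$. Let $B$ be a central block and let $S$ be a Sylow $2$-subgroup of $K_B$. Then $S\neq1$ and $|\Fix(S)|\leq2$.
\end{proposition}
\begin{proof}
Let $t\in K$ be an involution and let $z$ be a point moved by $t$. Then $t$ fixes the block through $0,z,z^t$, and hence it fixes a central block. Since $H$ is transitive on central blocks, $S\neq1$.

Put $W=\Fix(S)$ and suppose that $|W|\geq3$. Let $k_0=|B\cap W|$. By Lemma \ref{l:frattini}, $k_0\geq3$ and $k_0$ divides $(|W|-1)(|W|-2)$. So $k_0$ is coprime to $p$ if $p$ is odd. The same is true if $p=2$, because $k_0\equiv k\pmod2$.

Choose $Y\leq S$ minimal subject to $\Fix(Y)=W$. We claim that every block fixed by $Y$ meets $W$ in exactly $k_0$ points. Such a block has the form $B'+w$, where $w\in W$ and $B'$ is a central block fixed by $Y$. Let $S'$ be a Sylow $2$-subgroup of $K_{B'}$ containing $Y$. There is an $h\in H$ with $B^h=B'$ and $S^h=S'$. Then
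$$W^h=\Fix(S')\subseteq\Fix(Y)=W,$$
so $W^h=W$ and $|B'\cap W|=k_0$. This proves the claim.

Since $S\neq1$ we have $W\neq V$, and so $Y\neq1$. Let $X$ have index $2$ in $Y$. By minimality there is a point $z\in\Fix(X)\setminus W$, and its $Y$-orbit is a pair $\{z,z'\}$. For each $w\in W$, the block through $w,z,z'$ is fixed by $Y$. The intersections of these blocks with $W$ partition $W$, and by the claim each has size $k_0$. Thus $k_0$ divides $|W|$, which is a power of $p$. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:line}
Let $K$ be a normal subgroup of even order in $H$. Then $K$ has a subgroup $X$ with $\dim\Fix(X)=1$. If $p$ is odd, then $p$ is a Fermat prime and $p\equiv1\pmod4$.
\end{proposition}
\begin{proof}
If $p=2$, then the group $S$ of Proposition \ref{p:sylow} fixes a non-zero vector, and we take $X=S$.

Suppose that $p$ is odd. Let $X$ be maximal among those $2$-subgroups of $K$ which fix a non-zero vector (possibly $X=1$), and put $W=\Fix(X)$. Take $B\in\B(X)$ and let $S$ be a Sylow $2$-subgroup of $K_B$ containing $X$. By Proposition \ref{p:sylow}, $\Fix(S)=0$, so $X<S$. Choose $Y$ with $X<Y\leq S$ and $|Y:X|=2$. Then $Y/X$ acts on $W$ and, by maximality of $X$, it fixes no non-zero vector. So its generator acts as $-1$.

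Since $Y$ fixes $B$ we have $B\cap W=-(B\cap W)$. Also $|B\cap W|\equiv k\equiv1\pmod2$. By (\ref{e:induced}), Lemma \ref{l:symmetric} applies to the sets $B\cap W$ with $B\in\B(X)$, and the result follows.
\end{proof}

\section{Background Information on Linear Groups}\label{s:background}

For a prime $r$, write $|n|_r$ for the $r$-part of an integer $n$. We will use the following elementary fact.

\begin{lemma}\label{l:lte}
Let $r$ be a prime dividing $n-1>0$, and assume that $4$ divides $n-1$ if $r=2$. Then $|n^j-1|_r=|n-1|_r\,|j|_r$ for all $j\geq1$.
\end{lemma}

\begin{theorem}[P.~Hall]\cite[Theorem 5.4.9]{gorenstein}\label{t:hall}
Let $r$ be an odd prime and let $P$ be a non-cyclic $r$-group whose characteristic abelian subgroups are all cyclic. Then $P$ is the central product of a cyclic group and an extraspecial group $R$ of exponent $r$.
\end{theorem}

Here $R=\Omega_1(P)$ is characteristic in $P$. If $|R|=r^{1+2m}$ and $p\neq r$, then every faithful irreducible $\F_pR$-module has size $q^{r^m}$, where $q$ is the least power $p^i$, $i\geq1$, with $p^i\equiv1\pmod r$.

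In the next theorem, the {\it rank} of a group of Lie type is that of the corresponding algebraic group.

\begin{theorem}\label{t:modules}
Let $L$ be a non-abelian simple group, and let $V$ be a non-trivial absolutely irreducible $\F_pL$-module of dimension $d$.
\begin{enumerate}
\item {\rm\cite{lanseitz}} If $L$ is of Lie type of rank $\ell$ over $\F_q$, and $p$ does not divide $q$, then $d\geq cq^{\ell/2}$ for an absolute constant $c>0$.
\item {\rm\cite{james}} If $L=A_n$, with $n$ sufficiently large, and $d<n^2/5$, then $V$ is the fully deleted permutation module.
\item {\rm\cite{curtis}, \cite[5.4.6, 5.4.7, 5.4.11]{kl}} Suppose that $L$ is of Lie type of rank $\ell$ over $\F_{p^a}$. Then the fixed space of a Sylow $p$-subgroup of $L$ has dimension $1$, and $d\geq\max(2,\ell)^a$. If $a=1$, $\ell$ is sufficiently large and $d<\ell^2/4$, then $L$ acts on $V$ as a classical group $SL_d(p)$, $Sp_d(p)$ or $\Omega_d^\epsilon(p)$.
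\end{enumerate}
\end{theorem}

Unitary groups are absent from the last statement because their natural modules cannot be written over $\F_p$.

\section{The Proof of Theorem A}\label{s:proof}

Suppose first that $d=1$. If $|H|$ is even, then Lemma \ref{l:prime} gives the second possibility in Theorem A. If $|H|$ is odd, then the third holds by Lemmas \ref{l:ap} and \ref{l:rho}. {\it We assume from now on that $d\geq2$.} It follows that
\begin{equation}\label{e:minus}
-1\notin H\quad\text{if $p$ is odd},
\end{equation}
since otherwise Proposition \ref{p:line} would apply to $K=\langle-1\rangle$.

Four small degrees will need to be discarded.

\begin{lemma}\label{l:small}
We have $v\notin\{64,125,343,2^{18}\}$.
\end{lemma}
\begin{proof}
The number $k-2$ is an odd divisor of $v-2$ with $1<k-2<\sqrt v$. This excludes $v=64$ and $v=2^{18}$, as $31$ and $2^{17}-1$ are prime. If $v=125$ or $343$, then $v-2$ divides $k^{(3)}$ by Lemma \ref{l:ap}. But $v-2$ has the prime divisor $41$ or $31$ respectively, and this exceeds $\sqrt v+\frac32$.
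\end{proof}

\subsection{Reduction to primitive linear groups}

\begin{lemma}\label{l:primitive}
The group $H$ preserves no decomposition $V=V_1\oplus\dots\oplus V_s$ into $s\geq2$ non-zero subspaces.
\end{lemma}
\begin{proof}
Suppose that it does. Since $H$ is irreducible, the $V_i$ all have the same size $q$.

{\bf Suppose that $p$ is odd.} Then $q\geq5$, and $\rho$ divides $s(q-1)$ by Lemma \ref{l:divide}. If $s\geq3$, then the inequality $s(q-1)>q^{s/2}-\frac32$ forces $v=125$ or $343$, contrary to Lemma \ref{l:small}. So $s=2$, and $A=(q^2-1)/\rho$ is a multiple of $(q+1)/2$. Now $k$ is odd and less than $q+\frac32$, so $A\leq k\leq q$. Thus $A=(q+1)/2$. As $A$ is even, $q\equiv3\pmod4$. But $H$ has even order, and this contradicts Proposition \ref{p:line}.

{\bf Suppose that $p=2$.} Then $q\geq4$, since otherwise $H$ would fix the sum of the non-zero vectors of the $V_i$. We apply Lemma \ref{l:divide} to the $2$-dimensional subspaces which lie in a summand, and to the ordered pairs of non-zero vectors taken from two different summands. Thus $\rho$ divides both
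$$\tfrac16s(q-1)(q-2)\quad\text{and}\quad s(s-1)(q-1)^2.$$
If $q=4$, then $\rho\leq s<2^s-\frac32$, contrary to Lemma \ref{l:rho}. So $q\geq8$. As $\rho$ is odd, it divides $\frac12s(s-1)(q-1)$. For $s\geq3$ this is less than $q^{s/2}-\frac32$. For $s=2$ we get $(q^2-1)/k\leq\rho\leq q-1$, and so $k=q+1$. This contradicts $k\equiv3\pmod4$.
\end{proof}

By Clifford's theorem, $V$ is now homogeneous for every normal subgroup of $H$. In particular, abelian normal subgroups of $H$ are cyclic.

\subsection{The Fitting subgroup}

\begin{lemma}\label{l:fitting}
The Fitting subgroup $F(H)$ is cyclic of odd order.
\end{lemma}
\begin{proof}
Irreducibility gives $O_p(H)=1$. If $p$ is odd and $O_2(H)\neq1$, then the unique involution in $Z(O_2(H))$ is $-1$, contrary to (\ref{e:minus}). So $|F(H)|$ is odd.

Suppose that $O_r(H)$ is non-cyclic for some prime $r$. By Theorem \ref{t:hall}, $H$ has a normal extraspecial subgroup $R$ of exponent $r$ and order $r^{1+2m}$. Its centre $Z$ fixes no non-zero vector. Let $g\in R\setminus Z$. Then $V$ is the direct sum of the fixed spaces of the $r$ elements $gz$, $z\in Z$, and these elements are conjugate in $R$. So $Q=|\Fix(g)|$ satisfies $Q^r=v$. By the remark after Theorem \ref{t:hall}, $Q$ is a power of $q^{r^{m-1}}$, where $q>1$ is a power of $p$ with $q\equiv1\pmod r$.

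Let $\Sigma$ be the set of triples $(J,x,z)$, where $J$ is a non-central subgroup of order $r$ in $R$, $0\neq x\in\Fix(J)$ and $1\neq z\in Z$. Mapping $(J,x,z)$ to $(x,x^z)$, we see from Lemma \ref{l:divide} that $\rho$ divides
$$|\Sigma|=r(r^{2m}-1)(Q-1).$$
If $p=2$ then $\rho$ is odd. If $p$ is odd then $|\rho|_2\leq|Q^r-1|_2=|Q-1|_2$. In both cases $\rho\leq u(Q-1)$, where $u$ is the odd part of $r(r^{2m}-1)$. On the other hand $\rho>Q^{r/2}-\frac32>Q^{r/2-1}(Q-1)$. Therefore
\begin{equation}\label{e:extra}
Q^{r/2-1}<u<r^{2m+1}/8.
\end{equation}

Suppose that $r\geq5$. If $m\geq2$, then $Q^{r/2-1}>r^{3\cdot5^{m-1}/2}>r^{2m+1}$. If $m=1$, then $Q\geq11$ for $r=5$, and $Q>r$ in general; again (\ref{e:extra}) fails.

So $r=3$ and $Q^{1/2}\geq2^{3^{m-1}}$, which contradicts (\ref{e:extra}) for $m\geq3$. If $m=2$, then $u=15$ and so $Q=64$. If $m=1$, then $u=3$ and so $Q=4$ or $7$. These values give $v=2^{18}$, $64$ and $343$, all of which are excluded by Lemma \ref{l:small}.
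\end{proof}

\subsection{Remaining cases}

Write $E(H)$ for the product of the components of $H$.

\begin{lemma}\label{l:components}
Suppose that $E(H)\neq1$. Then $p$ is $2$ or a Fermat prime greater than $3$. The group $E(H)$ is a minimal normal subgroup of $H$, it is absolutely irreducible on $V$, and its centralizer in $H$ is trivial.
\end{lemma}
\begin{proof}
The statement about $p$ follows from Proposition \ref{p:line}. With (\ref{e:minus}), it shows that $H$ contains no non-trivial scalars.

Let $K$ be any normal subgroup of even order. As $V$ is homogeneous for $K$, the algebra $\mathrm{End}_K(V)$ is a full matrix algebra over a finite field. It preserves the $1$-dimensional space $\Fix(X)$ of Proposition \ref{p:line}, so it equals $\F_p$. Hence $K$ is absolutely irreducible and $C_H(K)=1$.

Taking $K=E(H)$, we find that $E(H)$ is a direct product of non-abelian simple groups. Now take $K$ to be a minimal normal subgroup of $H$ inside $E(H)$. Since $C_H(K)=1$, we have $K=E(H)$.
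\end{proof}

We are left with three cases:
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
& {\bf Structure of $H$} & {\bf Outcome}\\
\hline
I & $E(H)=1$ & third possibility in Theorem A\\
\hline
II & $H$ has at least two components & does not occur\\
\hline
III & $H$ is almost simple & fourth possibility in Theorem A\\
\hline
\end{tabular}
\end{center}

\section{Case I: $E(H)=1$}

Here $C=F(H)$ is cyclic of odd order and $C_H(C)=C$. Since $V$ is homogeneous for $C$, the span of $C$ in $\mathrm{End}(V)$ is a field $F$. The group $H$ acts $F$-semilinearly, and $H/C$ acts faithfully on $F$.

Let $hC$ generate $H/C$ and let $j=|H:C|$. The element $h^j\in F$ is fixed by $h$, so it is the norm of some $a\in F^*$ to the fixed field of $h$. Then $(a^{-1}h)^j=1$, and by Hilbert's Theorem 90 the map $a^{-1}h$ fixes a non-zero vector. The $F$-span of this vector is $H$-invariant. Hence $|F|=v$ and $H\leq\Gamma L(1,v)$.

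Suppose that $j$ is even, and let $K/C$ be the subgroup of order $2$ in $H/C$. A non-trivial $2$-subgroup of $K$ has order $2$ and induces an automorphism of order $2$ on $F$. So it fixes $\sqrt v>2$ vectors, contrary to Proposition \ref{p:sylow}. Thus $|H|$ is odd.

Finally $\rho$ divides $|H|$, which divides $d(v-1)$. So $v-2$ divides $dk^{(3)}$. In view of Lemmas \ref{l:ap} and \ref{l:rho}, the third possibility in Theorem A holds.

\section{Case II: $H$ has at least two components}

By Lemma \ref{l:components}, $E(H)=L_1\times\dots\times L_s$, where $s\geq2$ and the $L_i$ are simple and conjugate in $H$. Also $V=U_1\otimes\dots\otimes U_s$, where each $U_i$ is an absolutely irreducible $\F_pL_i$-module. The $U_i$ have a common dimension $e$, and $e\geq3$ because $GL(2,p)$ has no non-abelian simple subgroup.

A non-zero vector is a pure tensor if and only if it generates an irreducible $L_i$-submodule for every $i$. So $H$ preserves the set of pure tensors.

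{\bf Suppose that $p$ is odd.} There are $(p^e-1)^s/(p-1)^{s-1}$ non-zero pure tensors. By Lemma \ref{l:divide}, every prime divisor of $\rho$ divides $p^e-1$. Put $j=e^{s-1}\geq3$. Since $\rho$ divides $p^{ej}-1$ and $p\equiv1\pmod4$, Lemma \ref{l:lte} shows that $\rho$ divides $j(p^e-1)$. But $p^{e(j-2)/2}\geq5^{3(j-2)/2}>j$, so $\rho<p^{ej/2}-3$. This contradicts Lemma \ref{l:rho}.

{\bf Suppose that $p=2$.} The $2$-dimensional subspaces consisting of pure tensors are those of the form $x_1\otimes\dots\otimes T\otimes\dots\otimes x_s$, where $T$ is a $2$-dimensional subspace of some $U_i$. By Lemma \ref{l:divide}, $\rho$ divides their number,
$$N=\tfrac13s(2^e-1)^s(2^{e-1}-1).$$
If $s\geq3$, or if $s=2$ and $e\geq6$, then $N<2^{e^s/2}-\frac32$. So $s=2$ and $e\leq5$. Recall that $\rho$ divides $(2^d-1)(2^{d-1}-1)$. For $e=3,4,5$ we have $N=98$, $1050$, $9610$, and hence $\rho\leq7$, $105$, $4805$ respectively. The corresponding values of $\sqrt v-\frac32$ exceed $21$, $254$ and $5791$. So this case does not occur.

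\section{Case III: $H$ is almost simple}\label{s:simple}

Let $L$ be the socle of $H$. In view of Lemma \ref{l:components}, it remains to bound $v$. Since $\rho$ divides $|H|$, we have
\begin{equation}\label{e:order}
p^{d/2}-\tfrac32<\rho\leq|\Aut L|.
\end{equation}
So it is enough to bound $|L|$, and we may assume that $L$ is alternating or of Lie type. All implied constants below are absolute. We begin with the natural modules.

\begin{lemma}\label{l:natural}
Suppose that $L$ is a classical group $SL_d(p)$, $Sp_d(p)$ or $\Omega_d^\epsilon(p)$ acting naturally, or that $L=A_n$ and $V$ is the fully deleted permutation module. Then $d\leq7$.
\end{lemma}
\begin{proof}
Assume that $d\geq8$. The group $L$ contains a long root element or a $3$-cycle, whose fixed space has codimension at most $2$. So $k\leq2p^2+1$ by Lemma \ref{l:support}. If $p$ is odd, then Lemma \ref{l:ap} gives $p^d-2\leq k^{(3)}<8p^6$, a contradiction.

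So $p=2$ and, by Lemma \ref{l:rho}, $k=7$. By Lemma \ref{l:support}, $L$ contains no transvections, so $L\neq SL_d(2)$. In the other cases $L$ preserves a non-degenerate alternating form. This form is unique because $L$ is absolutely irreducible, so $d$ is even and $H\leq Sp_d(2)$.

By Zsigmondy's theorem \cite{zsigmondy} there is a prime $r$ such that $2$ has order $d-1$ modulo $r$. Then $r\geq d>7$, so $r$ divides $\rho=(v-1)(v-2)/210$. But $d-1$ is odd and greater than $d/2$, so $r$ does not divide $|Sp_d(2)|$. This is a contradiction.
\end{proof}

\subsection{Alternating groups}

If $L=A_n$, then (\ref{e:order}) gives $d=O(n\log n)$. For large $n$, Theorem \ref{t:modules} shows that $V$ is the fully deleted permutation module, contrary to Lemma \ref{l:natural}. So $n$ is bounded.

\subsection{Groups of Lie type in characteristic other than $p$}

Suppose that $L$ has rank $\ell$ over $\F_q$. By (\ref{e:order}) and Theorem \ref{t:modules},
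$$cq^{\ell/2}\leq d=O(\ell^2\log q).$$
So $q$ and $\ell$ are bounded.

\subsection{Groups of Lie type in characteristic $p$}

Suppose that $L$ has rank $\ell$ over $\F_{p^a}$. We first bound $p$.

\begin{lemma}
We have $p\in\{2,5,17\}$.
\end{lemma}
\begin{proof}
Assume that $p$ is odd, so that $p\geq5$ is a Fermat prime. Let $B$ be a central block. The index $|L:L_B|$ divides $\rho$, which is coprime to $p$. So $L_B$ contains a Sylow $p$-subgroup $P$ of $L$. By Theorem \ref{t:modules}, $W=\Fix(P)$ has size $p$.

Let $M\leq\F_p^*$ be the group induced on $W$ by $N_H(P)$. By Lemma \ref{l:frattini} and (\ref{e:induced}), the group $W{:}M$ is block-transitive on a Steiner $3$-design with point set $W$ and block size $k_0\geq3$. Moreover $M$ is transitive on the $\rho_0=(p-1)(p-2)/k_0^{(3)}$ orbits of $W$ on blocks. As $\rho_0$ is an integer, $k_0<p$.

If $\rho_0=1$, then Lemma \ref{l:arith} forces $k_0=p-1$, whence $p-3=1$. So $\rho_0>1$ and $M\neq1$. Since $\F_p^*$ is a $2$-group, $M$ has even order. Now apply Lemma \ref{l:prime}.
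\end{proof}

The order formulae for $L$ and its outer automorphism group give an integer $N=O(a\ell)$ with the following property: $p$ has order at most $N$ modulo every prime $r\neq p$ dividing $|\Aut L|$. By Lemma \ref{l:lte}, for every $j\geq1$,
$$\gcd(|\Aut L|,p^j-1)\quad\text{divides}\quad j\prod_{e\mid j,\ e\leq N}(p^e-1).$$
The right-hand side is at most $jp^{N\tau(j)}$, where $\tau(j)$ is the number of divisors of $j$. Now $\rho$ divides both $|\Aut L|$ and $(p^d-1)(p^{d-1}-1)$. Therefore
$$p^{d/2}-\tfrac32<\rho\leq d^2p^{N(\tau(d)+\tau(d-1))}.$$
As $\tau(j)=O(j^{1/4})$, it follows that $d=O(Nd^{1/4})$. With Theorem \ref{t:modules} this gives
$$\max(2,\ell)^a\leq d=O\big((a\ell)^{4/3}\big).$$

If $a\geq2$, then this bounds both $a$ and $\ell$. If $a=1$ and $\ell$ is large, then $d<\ell^2/4$. In that case $V$ is a natural module by Theorem \ref{t:modules}, contrary to Lemma \ref{l:natural}. Thus $p$, $a$ and $\ell$ are all bounded, and so is $|L|$.

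\vspace{5pt}
In Case III, therefore, $v$ is less than an absolute constant. This finishes the proof of Theorem A.

\begin{proof}[Proof of Corollary B]
A soluble block-transitive group is point-primitive by Theorem \ref{t:manntuan}, and so is of affine type. Every soluble group listed in Theorem A lies in $A\Gamma L(1,v)$.

Now fix $k\geq5$. The first possibility in Theorem A does not arise, and in the third we have $v-2\leq k^{(3)}\log_2v$. So $v$ is bounded in terms of $k$. Finally the Hypothesis holds by Lemmas \ref{l:ap} and \ref{l:boolean}, so $k$ is odd by Lemma \ref{l:rho}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bddkls} F.~Buekenhout, A.~Delandtsheer, J.~Doyen, P.~B. Kleidman, M.~W. Liebeck and J.~Saxl, Linear spaces with flag-transitive automorphism groups, {\it Geom. Dedicata} 36 (1990), 89--94.

\bibitem{camsiem} A.~R. Camina and J.~Siemons, Block transitive automorphism groups of $2$-$(v,k,1)$ block designs, {\it J. Combin. Theory Ser. A} 51 (1989), 268--276.

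\bibitem{curtis} C.~W. Curtis, Modular representations of finite groups with split $(B,N)$-pairs, in {\it Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. 131, Springer, 1970.

\bibitem{davies} D.~H. Davies, {\it Automorphisms of designs}, PhD thesis, University of East Anglia, 1987.

\bibitem{dembowski64} P.~Dembowski, M\"obiusebenen gerader Ordnung, {\it Math. Ann.} 157 (1964), 179--205.

\bibitem{dembowski} P.~Dembowski, {\it Finite Geometries}, Springer, 1968.

\bibitem{ganliu} Y.~Gan and W.~Liu, Block-transitive automorphism groups of Steiner $3$-designs, {\it Discrete Math.} 346 (2023); arXiv:2112.00466.

\bibitem{gill} N.~Gill, $PSL(3,q)$ and line-transitive linear spaces, {\it Beitr\"age Algebra Geom.} 48 (2007), 591--620.

\bibitem{gorenstein} D.~Gorenstein, {\it Finite Groups}, Harper \& Row, 1968.

\bibitem{huber3} M.~Huber, The classification of flag-transitive Steiner $3$-designs, {\it Adv. Geom.} 5 (2005), 195--221.

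\bibitem{huberaffine} M.~Huber, Block-transitive designs in affine spaces, {\it Des. Codes Cryptogr.} 55 (2010); arXiv:0910.0533.

\bibitem{hubercp} M.~Huber, On the Cameron--Praeger conjecture, {\it J. Combin. Theory Ser. A} 117 (2010); arXiv:0904.3239.

\bibitem{james} G.~D. James, On the minimal dimensions of irreducible representations of symmetric groups, {\it Math. Proc. Cambridge Philos. Soc.} 94 (1983), 417--424.

\bibitem{kl} P.~B. Kleidman and M.~W. Liebeck, {\it The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{lly1} T.~Lan, W.~Liu and F.-G. Yin, Block-transitive $3$-$(v,k,1)$ designs associated with alternating groups, {\it Des. Codes Cryptogr.} 91 (2023).

\bibitem{lly2} T.~Lan, W.~Liu and F.-G. Yin, Block-transitive $3$-$(v,k,1)$ designs on exceptional groups of Lie type, {\it J. Algebraic Combin.} 59 (2024).

\bibitem{lanseitz} V.~Landazuri and G.~M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, {\it J. Algebra} 32 (1974), 418--443.

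\bibitem{liebeck} M.~W. Liebeck, The classification of finite linear spaces with flag-transitive automorphism groups of affine type, {\it J. Combin. Theory Ser. A} 84 (1998), 196--235.

\bibitem{manntuan} A.~Mann and N.~D. Tuan, Block-transitive point-imprimitive $t$-designs, {\it Geom. Dedicata} 88 (2001), 81--90.

\bibitem{whl} X.~Wang, Z.~Huang and W.~Liu, On the Cameron--Praeger conjecture for Steiner $6$-designs, arXiv:2611.06081.

\bibitem{zsigmondy} K.~Zsigmondy, Zur Theorie der Potenzreste, {\it Monatsh. Math. Phys.} 3 (1892), 265--284.

\end{thebibliography}

\end{document}
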